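\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\XL}{X_{\mathbf L}}
\newcommand{\EDD}{\mathrm{EDD}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Euclidean Distance Degree of Line Resectioning}
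\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Euclidean distance degree of the variety of images of $n\geq 6$ general lines in $\PP^3$ under an unknown camera. It is $3692$ for $n=6$, it is $24590$ for $n=7$, and it is given by an explicit quartic polynomial for all $n\geq 8$. This disproves and corrects a conjecture of Connelly and Shehu, which predicts one quartic for all $n\geq 6$. The proof uses a Chern class formula for least squares problems over families of planes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the estimation of a camera from noisy images of known lines, a problem called \emph{line resectioning}. A camera is a $3\times4$ matrix $C$ of rank three, up to scale. It sends the line spanned by $X,Y\in\PP^3$ to the image line with coordinates $(l_1,l_2,l_3)=CX\times CY$. We record that line in the normalized affine chart, as
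$$
z=(l_1/l_3,\;l_2/l_3)\in\CC^2 .
$$
Fix general lines $\mathbf L=(L_1,\dots,L_n)$ in $\PP^3$. The \emph{line resectioning variety} $\XL\subset(\CC^2)^n$ is the closure of the set of tuples $(z_1,\dots,z_n)$ obtained as the camera varies. It has dimension $11$ when $n\geq6$. Least squares estimation asks for the point of $\XL$ nearest to the data. The algebraic complexity of this task is the \emph{Euclidean distance degree} $\EDD(\XL)$, the number of complex critical points of the squared distance from general data on the smooth locus of $\XL$ \cite{DHOST16}.

For triangulation, where the cameras are known and a point is unknown, the Euclidean distance degree was bounded in \cite{HL18} and determined in \cite{MRW20}. Constrained versions are treated in \cite{FR25,HS26}. For resectioning, formulas have been conjectured from numerical experiments. Connelly, Duff and Loucks-Tavitas proposed a cubic for resectioning from points \cite[Conjecture~23]{CDL23}, and Duff and Rydell proposed formulas in other dimensions \cite{DR24}. Connelly and Shehu found the ideal of the line resectioning variety and counted its critical points by monodromy for small $n$. They conjectured that $\EDD(\XL)$ is given by a quartic polynomial for all $n\geq6$ \cite[Conjecture~4.1]{CS26}. We compute this number for every $n\geq 6$.

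Six of the eleven parameters of a camera enter the problem linearly. In Section \ref{sec:formula} we study problems of this shape in general. Let $H$ be the complexification of a real Euclidean space. A \emph{family of planes} in $H$ is a smooth irreducible projective variety $\Theta$ together with a rank two subbundle $W\subset H\otimes\cO_\Theta$. The total space $\cV$ of $W\otimes\CC^2$ maps to $H\otimes\CC^2$, so it carries the squared distance $f_U$ from a data point $U$. We call the family \emph{transversal} if $\ip xy=0$ defines a smooth divisor in $\PP(W)\times_\Theta\PP(W)$.

\begin{theorem}\label{thm:formula}
Let $(\Theta,W)$ be a transversal family of planes and let $U$ be general. Suppose that $f_U$ is a Morse--Bott function outside the zero section of $\cV$, with critical components $C_1,\dots,C_m$. Put $s=c_1(W^*)$ and $p=c_2(W^*)$. Then
$$
\sum_i(-1)^{\dim C_i}\chi(C_i)=(-1)^{\dim\Theta}\int_\Theta c(T_\Theta)\,F(s,p),
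$$
where
$$
F(s,p)=\frac{s(1+s)^3+(1-s^2+4p)(1-s^2+2p)}{(1+s)(1+2s+4p)(1+s+p)^2}.
$$
\end{theorem}

The elimination of linear parameters is the variable projection of Golub and Pereyra \cite{GP73}. Counting critical points by logarithmic Chern classes follows \cite{CHKS06}; see \cite{AH18} for the distance problem on smooth projective varieties.

In Section \ref{sec:cameras} we construct a transversal family of planes that parametrizes $\XL$ up to translation. Theorem \ref{thm:formula} then also counts critical points that are degenerate limits of cameras. We classify these in Section \ref{sec:degenerate} and subtract them in Section \ref{sec:numbers}, which gives our main result.

\begin{theorem}\label{thm:main}
Let $\mathbf L$ consist of $n\geq6$ general lines in $\PP^3$, and put
$$
P(n)=\frac{929}{3}n^4-4616\,n^3+\frac{73513}{3}n^2-53600\,n+38896 .
$$
Then
$$
\EDD(\XL)=\begin{cases}
P(6)-32=3692 & \text{if } n=6,\\
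P(7)-40=24590 & \text{if } n=7,\\
P(n) & \text{if } n\geq8 .
\end{cases}
$$
\end{theorem}

In particular no polynomial gives $\EDD(\XL)$ for all $n\geq6$. So \cite[Conjecture~4.1]{CS26} is false as stated, although the quartic growth that it predicts is correct. The two exceptions have a geometric cause. For $n\leq7$ every tuple of concurrent image lines lies on $\XL$, and for $n=6$ so does every tuple with five concurrent lines. These tuples absorb some of the critical points.

The argument uses that $\XL$ is invariant under the affine group of the chart. This fails for calibrated cameras, and we leave that case open.

\section{Notation}\label{sec:notation}

We work over $\CC$. Projective bundles parametrize lines, and $\chi$ is the topological Euler characteristic. The bilinear forms on $H$, $\CC^2$ and $H\otimes\CC^2$ are written $\ip{\cdot}{\cdot}$. They are nondegenerate on every subspace defined over $\mathbb R$. For $R\in H\otimes\CC^2$ and $v\in\CC^2$ we write $Rv\in H$ for the contraction.

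For a family of planes, let $\pi\colon\cV\to H\otimes\CC^2$ be the natural map. A point of $\cV$ is a pair $q=(\theta,Z)$ with $Z\in W_\theta\otimes\CC^2$, and its \emph{rank} is the rank of the tensor $Z$. We have $f_U(q)=\ip RR$, where $R=Z-U$ is the \emph{residual}. The critical sets of the functions $f_U$ are the fibers of
$$
\Lambda=\{(q,R)\colon R\perp\operatorname{im}d\pi_q\}\longrightarrow H\otimes\CC^2,\qquad (q,R)\mapsto\pi(q)-R .
$$
A constructible subset of $\Lambda$ is \emph{negligible} if its dimension is less than $2\dim H$. A general fiber misses such a subset.

Over the open set where $\pi$ is an immersion, $\Lambda$ is a vector bundle with total space of dimension $2\dim H$. By generic smoothness, the critical points in this open set are nondegenerate for general $U$, and they avoid any prescribed proper closed subset. We call them the \emph{regular} critical points. If $\pi$ is birational onto its image, their number is $\EDD(\pi(\cV))$.

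A \emph{Morse--Bott set} is a smooth compact set $C$ of critical points, of pure dimension, along which the Hessian is nondegenerate in the normal directions. Its \emph{weight} is $(-1)^{\dim C}\chi(C)$. This is the cardinality if $C$ is finite, and the degree of the canonical bundle if $C$ is a curve.

We use the Eckart--Young theorem in the following form \cite[Example~2.3]{DHOST16}. If $\dim H\geq2$ and $U$ is general, the squared distance has exactly two critical points on the variety of rank one tensors in $H\otimes\CC^2$. We call them the \emph{Eckart--Young points}. The tangent space to that variety at $w\otimes v$ is $w\otimes\CC^2+H\otimes v$.

From Section \ref{sec:cameras} on, $n\geq6$ and $H\subset\CC^n$ is the space of vectors with coordinate sum zero. We identify it with $\CC^n/\CC(1,\dots,1)$ by orthogonal projection. We write $e_i\in H$ for the image of the $i$th basis vector, and $H_J$ for the span of the $e_i$ with $i\in J$. A residual is a tuple $(R_1,\dots,R_n)$ of vectors in $\CC^2$ with $\sum R_j=0$.

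\section{A counting formula for families of planes}\label{sec:formula}

In this section we prove Theorem \ref{thm:formula} and give the criteria that we use to verify its hypotheses.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Choose coordinates on $\CC^2$ in which the quadratic form is the product of the two coordinates. Write $Z=(x,y)$ and $U=(u,u')$, so that $f_U=\ip{x-u}{y-u'}$. Differentiating along $x$ and along $y$ shows that at a critical point
$$
\ip xy=\ip uy=\ip x{u'},\qquad f_U=\ip u{u'}-\ip xy .
$$
For general $U$ we claim that $\ip xy\neq0$ at every critical point with $Z\neq0$. Otherwise there is a holomorphic family of critical points over an open set of data with $Z\neq0$ and $f_U=\ip u{u'}$. Differentiating this identity in the data gives $\ip{du}y+\ip x{du'}=0$, so $Z=0$, a contradiction.

Let $\mathcal P=\PP(W)\times_\Theta\PP(W)$, with hyperplane classes $h_1,h_2$, and consider the rational function
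$$
g=\frac{\ip x{u'}\ip uy}{\ip xy}
$$
on $\mathcal P$. By transversality and Bertini's theorem, its three factors define a divisor $\Delta$ with simple normal crossings. Over a point outside $\Delta$, the function $(\alpha,\beta)\mapsto f_U(\alpha x,\beta y)$ has exactly one critical point. It is nondegenerate, with value $\ip u{u'}-g$. Hence the $C_i$ are identified with the critical components of $g$ on $\mathcal P\setminus\Delta$, and $g$ is Morse--Bott along them.

The section $d\log g$ of $\Omega^1_{\mathcal P}(\log\Delta)$ has no zero on $\Delta$, since its residues are $\pm1$. So its zero scheme is the union of the $C_i$. The excess bundle along $C_i$ is the cokernel of the Hessian, which is $\Omega^1_{C_i}$. By the excess intersection formula \cite[Section~6.3]{Ful98}, the sum of the weights is
$$
\int_{\mathcal P}c_{\mathrm{top}}\big(\Omega^1_{\mathcal P}(\log\Delta)\big)
=(-1)^{\dim\Theta}\int_{\mathcal P}\frac{c(T_\Theta)(1+2h_1-s)(1+2h_2-s)}{(1+h_1)(1+h_2)(1+h_1+h_2)} .
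$$
Let $a,b$ be the Chern roots of $W^*$ and let $\delta=a-b$. A power series $G(h_1)$ pushes forward from $\PP(W)$ to $(G(a)-G(b))/\delta$. So the factor multiplying $c(T_\Theta)$ pushes forward to
$$
\frac1{\delta^2}\left[\frac{(1+\delta)^2}{(1+a)^2(1+2a)}+\frac{(1-\delta)^2}{(1+b)^2(1+2b)}-\frac{2(1-\delta^2)}{(1+a)(1+b)(1+a+b)}\right].
$$
With $a+b=s$ and $\delta^2=s^2-4p$, this simplifies to $F(s,p)$.
\end{proof}

Up to degree five,
\begin{equation}\label{eq:F}
F=1-4s+12s^2-(28s^3-4sp)+(60s^4-40s^2p-p^2)-(124s^5-172s^3p+2sp^2)+\cdots
\end{equation}

\begin{lemma}\label{lem:schubert}
Let $A\subset B\subset H$ be subspaces defined over $\mathbb R$. The family of all planes $W$ with $A\subset W\subset B$ is transversal.
\end{lemma}

\begin{proof}
At a singular point of the divisor, $x$ and $y$ are orthogonal to $W$. So they are nonzero vectors of $A^\perp\cap B$, a space that injects into both $B/A$ and $B^*$. The derivative of $\ip xy$ along $\mathrm{Hom}(W/A,B/W)$ is the tensor $x\otimes y+y\otimes x\in(W/A)\otimes(B/W)^*$. It is therefore nonzero, a contradiction.
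\end{proof}

\begin{lemma}\label{lem:bott}
Let $\cS\subset\cV$ be a smooth locally closed subvariety with normal bundle $N$. Suppose that $\pi|_\cS$ factors through a smooth proper morphism $\cS\to\cY$. Let $\Phi\subset\cS$ be the fiber over a nondegenerate critical point of the function induced by $f_U$ on $\cY$. Then $df_U$ restricts to a section of $N^*|_\Phi$, whose zeros are the critical points in $\Phi$.
\begin{enumerate}
\item If this section is transverse to zero, its zero set is a Morse--Bott set.
\item Suppose that $\cY$ is a smooth irreducible locally closed subvariety of $H\otimes\CC^2$, and that over a dense open subset of $\cY$ the map $d\pi$ embeds $N$ in the normal bundle of $\cY$. Then the section is transverse to zero for general $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $t$ along $\Phi$, coordinates $y$ on $\cY$, and coordinates $\nu$ normal to $\cS$. Then
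$$
f_U=f_0(y)+\sum_a\nu_a\sigma_a(t,y)+O(\nu^2),
$$
and the section is $\sigma(t,0)$. Take a vector in the kernel of the Hessian at a transverse zero. The rows indexed by $t$ show that its $\nu$-component vanishes. The rows indexed by $y$ then show that its $y$-component vanishes. The remaining rows show that it is tangent to the zero set. This proves (1).

In (2), the critical point together with its residual is a general point of the conormal bundle of $\cY$. The sections given by the conormal vectors at a fixed general point of $\cY$ generate $N^*|_\Phi$, so Bertini's theorem applies.
\end{proof}

\begin{lemma}\label{lem:rankone}
For general $U$, the critical points over an Eckart--Young point $w\otimes v$ form a Morse--Bott set. It is the transverse zero set of a section of $(W/w)^*$ on the fiber of $\PP(W)\to\PP(H)$ over the general point $[w]$. If it is finite, it avoids any prescribed proper closed subset of $\PP(W)$.
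\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:bott} to the rank one locus of $\cV$, over a dense open set of rank one tensors where its projection is smooth. Its normal space $(W/w)\otimes(\CC^2/v)$ embeds in $(H/w)\otimes(\CC^2/v)$. The last claim holds because the pairs $(q,R)$ in question form a vector bundle over the irreducible rank one locus.
\end{proof}

\begin{example}\label{ex:plane}
Let $\dim H=3$ and $\Theta=\Gr(2,H)=\PP^2$. There is one critical point of rank two, where $Z=U$. There is also one over each Eckart--Young point, where $W$ is the plane orthogonal to the residual. All three are nondegenerate. In each case $W$ is a general plane, and in the last two $w$ is a general vector of $W$. Theorem \ref{thm:formula} gives $3-12+12=3$, as it should.
\end{example}

\section{A family of planes for the space of cameras}\label{sec:cameras}

We now attach a family of planes to the lines $\mathbf L$ and describe it along its boundary.

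Let $\Theta_0$ be the five-dimensional variety of flags $(o,\ell)$, with $o$ a point on a line $\ell\subset\PP^3$. The planes through $o$ are the points of a projective plane. Those that contain $\ell$ form a line in it, which we call the \emph{line at infinity}. Its complement is an affine plane $\Aff=\Aff_{o,\ell}$.

A camera has a center $o$, and its first two rows cut out a line $\ell$ through $o$. It identifies the planes through $o$ with the image lines, and the line at infinity with $\{l_3=0\}$. Thus a camera is a flag together with an affine isomorphism $\Aff\to\CC^2$. The point $z_i$ is the value of this isomorphism at the plane spanned by $o$ and $L_i$.

Blowing up the disjoint loci $\{o\in L_i\}$ in $\Theta_0$ gives
$$
\Theta_1=\{(o,\ell,P_1,\dots,P_n)\colon P_i\text{ is a plane containing $o$ and $L_i$}\},
$$
with exceptional divisors $E_i$. The $L_i$ are pairwise skew, and no line meets five of them. Hence at every point of $\Theta_1$,
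\begin{equation}\label{eq:general}
\text{the points $P_1,\dots,P_n$ are distinct, and no five of them are collinear.}
\end{equation}

Let $B_i\subset\Theta_1$ be the divisor where $P_i$ is at infinity. Kleiman's transversality theorem \cite{Kle74}, for the action of $\mathrm{PGL}_4$ on $\Theta_0$, shows that the $B_i$ have simple normal crossings. No five of them meet. Any four meet in two curves $T\cong\PP^1$, along which $\ell$ is one of the two common transversals of the four lines and $o$ moves on $\ell$. Any three meet in a surface $Q$. It is the quadric through the three lines, blown up at its $2(n-3)$ points on the other lines.

\begin{definition}
Let $\Theta_2$ be the blow-up of $\Theta_1$ along the $2\binom n4$ curves $T$. The strict transforms of the $\binom n3$ surfaces $Q$ are disjoint, and we let $\Theta$ be the blow-up of $\Theta_2$ along them. The exceptional divisors are $D_T$ and $D_Q$, and strict transforms keep their names. The \emph{index set} of $T$ or $Q$ is the set of the four or three indices that define it.
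\end{definition}

Away from the $B_i$, the affine functions on $\Aff$ can be evaluated at $P_1,\dots,P_n$. Modulo constants, their values form a plane $W\subset H$. For fixed $o$, this map to a Grassmannian is the one underlying Kapranov's visible contours of line arrangements \cite{Kap93}. We show that it extends to $\Theta$.

Fix $\theta\in\Theta$ and let $I$ be the set of $i$ for which $P_i$ is at infinity. Near $\theta$, represent each $P_j$ by a linear form, and let $\varepsilon_j$ be its value on a generator of $\ell/o$. Thus $\varepsilon_j$ is a unit for $j\notin I$. By the construction of $\Theta$ we may renumber so that $I\subset\{1,2,3,4\}$, the points $P_1,P_2,P_n$ are not collinear, and
$$
\varepsilon_4,\qquad\varepsilon_3/\varepsilon_4,\qquad\varepsilon_1/\varepsilon_3,\qquad\varepsilon_2/\varepsilon_3
$$
are regular at $\theta$. Each of these four functions is a unit or a local equation of $D_T$, $D_Q$, $B_1$, $B_2$ respectively. No other divisor of these types passes through $\theta$.

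Write $P_j=m_{j1}P_1+m_{j2}P_2+m_{jn}P_n$. The affine functions that vanish at $P_n$ have a basis whose value vectors $x^1,x^2$ are
\begin{equation}\label{eq:basis}
x^\alpha_j=\frac{\varepsilon_\alpha}{\varepsilon_j}\,m_{j\alpha},\qquad\alpha=1,2 .
\end{equation}
These are regular at $\theta$, and their entries in positions $1,2,n$ are $(1,0,0)$ and $(0,1,0)$. So $W$ extends to a subbundle of $H\otimes\cO_\Theta$.

\begin{lemma}\label{lem:birational}
For the family $(\Theta,W)$, the number of regular critical points is $\EDD(\XL)$.
\end{lemma}

\begin{proof}
The variety $\XL$ is invariant under simultaneous translation of the $z_i$. So it is the orthogonal product of $\CC^2$ and $\pi(\cV)$, and it has the same Euclidean distance degree as $\pi(\cV)$. A dense open subset of $\cV$ parametrizes cameras up to these translations. A general camera is determined by its images of $n\geq6$ general lines, because the linear incidence equations have rank $11$ \cite[Section~2]{CS26}. Hence $\pi$ is birational onto its image.
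\end{proof}

\begin{lemma}\label{lem:B}
Along $B_i$ we have $e_i\in W$, and the section $e_i$ of $H/W$ has nonzero normal derivative at every point of $B_i$. Consequently, if $|J|\in\{1,2\}$ and
$$
\cS_J=\Big(\bigcap_{i\in J}B_i\Big)\times(H_J\otimes\CC^2)\subset\cV,
$$
then $d\pi$ embeds the normal bundle of $\cS_J$ in $(H/H_J)\otimes\CC^2$ at all points of rank $|J|$.
\end{lemma}

\begin{proof}
We may take $i=1$. Then $x^1=e_1+(\varepsilon_1/\varepsilon_3)\xi^1$, where $\xi^1_1=0$ and $\xi^1_j=(\varepsilon_3/\varepsilon_j)m_{j1}$ for $j\neq1$. The vector $\xi^1$ vanishes in positions $1,2,n$, so it lies in $W$ only if it is zero. If $|I|\geq3$, then $\xi^1_3\neq0$, because the line through $P_2$ and $P_n$ meets infinity only at $P_2$. If $|I|\leq2$, then $\xi^1=0$ would put $n-1\geq5$ points on that line, against \eqref{eq:general}.

For $J=\{1\}$ and $Z=e_1\otimes z_1$, the normal space maps onto $(W/e_1)\otimes\CC^2\oplus\CC(\xi^1\otimes z_1)$. For $J=\{1,2\}$ and $Z=e_1\otimes z_1+e_2\otimes z_2$, it maps onto the span of $\xi^1\otimes z_1$ and $\xi^2\otimes z_2$. These images have dimensions three and two.
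\end{proof}

By \eqref{eq:basis} we have $W\subset H_J$ along an exceptional divisor $D$ with index set $J$. Differentiating in the direction normal to $D$ gives, up to a scalar, a linear map $M\colon W\to H/H_J$.

\begin{lemma}\label{lem:M}
The map $M$ is nonzero at every point of $D_Q$ outside the $B_i$. It has rank two at such points over a general point of $Q$. It is also nonzero at every point of $D_T$ outside the $B_i$ and the $D_Q$.
\end{lemma}

\begin{proof}
Up to scaling its columns, $M$ has the rows $(\varepsilon_4/\varepsilon_j)(m_{j1},m_{j2})$ with $4\leq j<n$ on $D_Q$. On $D_T$ it has the rows $(m_{j1},m_{j2})/\varepsilon_j$ with $5\leq j<n$. In both cases the first row is nonzero, since $P_j\neq P_n$. Over a general point of $Q$ the points $P_4,\dots,P_n$ are finite and not collinear, which gives rank two.
\end{proof}

To describe the Chern classes of $W$, let $\mathcal A=\mathrm{Hom}(\ell/o,\CC^4/o)$ be the bundle of affine functions on $\Aff$. Evaluation at $P_j$ has a simple pole along $B_j$. This gives an exact sequence of vector bundles on $\Theta_1$,
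\begin{equation}\label{eq:gale}
0\to\mathcal A\to\bigoplus_j\cO(B_j)\to\cG_1\to0 .
\end{equation}

\begin{lemma}\label{lem:exceptional}
Put $\cG_3=H/W$ on $\Theta$. There is a vector bundle $\cG_2$ on $\Theta_2$ with the following properties. Let $\Sigma$ be a center $T$ or $Q$, with index set $J$ of size $r$ and exceptional divisor $D$. Let $(\cG,\cG')$ be $(\cG_1,\cG_2)$ or $(\cG_2,\cG_3)$ accordingly.
\begin{enumerate}
\item The bundles $\cO(B_j)|_\Sigma$ with $j\in J$ are isomorphic to one line bundle $N$. So the normal bundle of $\Sigma$ is $N^{\oplus r}$, and $D=\Sigma\times\PP^{r-1}$.
\item The bundle $\cG|_\Sigma$ is an extension of $N^{\oplus(r-2)}$ by a trivial bundle. Near $D$, the bundle $\cG'$ is the kernel of the induced map from the pullback of $\cG$ to $N^{\oplus(r-2)}\otimes\cO_D$.
\item There are constant vectors $n_j\in\CC^{r-2}$, any $r-2$ of them independent, such that at a general point of $D$
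$$
W=\Big\{\sum_{j\in J}w_je_j\colon\sum_{j\in J}\varepsilon_jw_jn_j=0\Big\},\qquad(\varepsilon_j)_{j\in J}\in\PP^{r-1}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions $\cO\subset\cO(B_j)$ induce a map $\gamma\colon H\otimes\cO\to\cG_1$, whose kernel is generically $W$. Locally $\gamma(e_j)=\varepsilon_j\gamma_j$, where $\gamma_j$ is the image of a generator of $\cO(B_j)$. By \eqref{eq:gale}, a set of $n-3$ of the $\gamma_j$ is a basis exactly when the other three points are not collinear. Put $\cG_2=\operatorname{im}\gamma+\cG_1(-\sum D_T)$. With the numbering used in \eqref{eq:basis}, the sheaves $\cG_1\supset\cG_2\supset\cG_3$ have the local bases
$$
(\gamma_3,\gamma_4,\gamma_5,\dots,\gamma_{n-1}),\qquad
(\varepsilon_4\gamma_3,\varepsilon_4\gamma_4,\gamma_5,\dots,\gamma_{n-1}),\qquad
(\varepsilon_3\gamma_3,\varepsilon_4\gamma_4,\gamma_5,\dots,\gamma_{n-1}).
$$
These show that the image of $\gamma$ in $\cG|_\Sigma$ is the trivial bundle $H/H_J$. They also show that $\cG'$ is the kernel of $\cG\to\mathcal C\otimes\cO_D$, where $\mathcal C$ is the cokernel of $\gamma$ on $\Sigma$.

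At a point of $\Sigma$ the numbering of $J$ is arbitrary. So the sum of any $r-2$ of the bundles $\cO(B_j)|_\Sigma$ with $j\in J$ maps isomorphically to $\mathcal C$. This gives (1) and (2). The maps $N\cong\cO(B_j)|_\Sigma\to\mathcal C\cong N^{\oplus(r-2)}$ are constant vectors $n_j$, since $\Sigma$ is projective. On $D$, the map $\gamma$ sends $e_j$ with $j\in J$ to $\varepsilon_jn_j$ in the subbundle $\mathcal C(-D)\subset\cG'|_D$. This gives (3).
\end{proof}

Thus, in $\Theta$, we have $D_Q=Q\times\Gr(2,H_J)$ and $D_T=T\times\Gamma$, where $\Gamma$ is the blow-up of $\PP^3$ at the four coordinate points. In both cases $W$ is pulled back from the second factor.

\begin{proposition}\label{prop:transversal}
For general $\mathbf L$, the families of planes $\Theta$ and $\Gamma$ are transversal.
\end{proposition}

\begin{proof}
Stratify $\Theta$ by the divisors $B_i$, $D_Q$ and $D_T$. It suffices to show that $\ip xy=0$ defines a smooth divisor over each stratum. Given a stratum, let $A$ be spanned by the $e_i$ for which it lies in $B_i$. Let $B$ be the smallest space $H_J$ attached to an exceptional divisor containing it, or $B=H$ if there is none.

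Now let $\mathbf L$ vary as well. We claim that the total space of the stratum maps submersively to $\{W\colon A\subset W\subset B\}$. With the flag fixed, each pair $(L_j,P_j)$ can be moved independently by projective transformations fixing $o$. So the finite points $P_j$ move freely in $\Aff$, and the others move freely on the line at infinity. This proves the claim when $|I|\leq1$. It also proves it on the open stratum of $D_T$, where $W$ is given by four vectors in a plane whose directions and relative scales $1/\varepsilon_j$ are free. On the remaining strata the claim follows from Lemmas \ref{lem:B} and \ref{lem:exceptional}(3) by varying the $\varepsilon_j$ alone.

By Lemma \ref{lem:schubert} the divisor is smooth over the total space of each stratum. Generic smoothness gives the assertion for general $\mathbf L$. The strata of $D_T$ are the products of $T$ with the strata of $\Gamma$, so the assertion holds for $\Gamma$ too.
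\end{proof}

\section{The degenerate critical points}\label{sec:degenerate}

This section determines the critical points outside the zero section that are not regular. Throughout, $\mathbf L$ and $U$ are general. We begin with the threefold $\Gamma$, viewed as a family of planes in $H_J$ with $|J|=4$.

\begin{lemma}\label{lem:gamma}
For the family $\Gamma$, the critical points outside the zero section are nondegenerate and lie over general points of $\Gamma$. For those of rank one, $Z=w\otimes v$, the vector $w$ is general in $W$. Their total number is $m_\Gamma=-\int_\Gamma c(T_\Gamma)F(s,p)$.
\end{lemma}

\begin{proof}
Consider an exceptional plane $\Gr(2,H_{J'})$ of $\Gamma$. A critical point over it is one of the three points of Example \ref{ex:plane}. These depend only on the component of $U$ in $H_{J'}\otimes\CC^2$, and $M(Z)\neq0$ by Lemma \ref{lem:M}. So the normal derivative of $f_U$ is nonzero when the other component of $U$ is general, and there is no such critical point.

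By Lemmas \ref{lem:bott} and \ref{lem:B}, the critical points over a curve $B_i\cap B_j$ of $\Gamma$ are transverse zeros of a section of a rank two bundle. Those with $Z\in e_i\otimes\CC^2$ over a surface $B_i$ of $\Gamma$ are transverse zeros of a section of a rank three bundle. So there are none of either kind.

At the remaining points at most one $\varepsilon_j$ vanishes, and $W$ is given by Lemma \ref{lem:exceptional}(3). If $\sum\delta\varepsilon_jw_jn_j=0$ for all $w\in W$, then $\delta\varepsilon$ is proportional to $\varepsilon$, because the $n_j$ are pairwise independent. So the map to $\Gr(2,H_J)$ is an immersion, and the critical points of rank two are regular.

If $Z=w\otimes v$ and $w$ is not a multiple of any $e_i$, the vectors $w_jn_j$ span $\CC^2$. Then the total space of $W$ maps submersively to $H_J$ at $w$. So a critical $Z$ is an Eckart--Young point, and Lemma \ref{lem:rankone} applies. The count follows from Theorem \ref{thm:formula} and Proposition \ref{prop:transversal}.
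\end{proof}

We write $K$ for the canonical class of $\Theta$.

\begin{proposition}\label{prop:list}
The function $f_U$ on $\cV$ has the following Morse--Bott sets. They are pairwise disjoint, they miss the zero section, and they contain no regular critical point.
\begin{enumerate}
\item[(a)] For each $i$, the critical points in $\cS_{\{i\}}$, of weight $-\int(K+2s)s^2B_i^2$.
\item[(b)] For each pair $i<j$, the critical points over $B_i\cap B_j$, of weight $\int KB_i^2B_j^2$.
\item[(c)] For each $Q$, the critical points over $D_Q$ with $Z\neq0$, of weight $-6$.
\item[(d)] For each $T$, the critical points over $D_T$ with $Z\neq0$, of weight $m_\Gamma$.
\item[(e)] The critical points over the two Eckart--Young points. This set is empty for $n\geq8$. Its weight is $2\int(s^3p-2sp^2)$ for $n=7$, and $2\int(K+2s)(s^2p-p^2)$ for $n=6$.
\item[(f)] For each $i$, the critical points over $B_i$ for which $Z$ is critical on
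$$
\cY_i=\{Z\colon\text{the image of $Z$ in $(H/e_i)\otimes\CC^2$ has rank one}\}.
$$
This set is empty for $n\geq7$. Its weight is $-2\int s^3B_i^2$ for $n=6$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a), (b). Apply Lemmas \ref{lem:bott} and \ref{lem:B} to $\cS_J\to H_J\otimes\CC^2$. The base has one critical point, the projection of $U$. In (a) the conormal bundle on the fourfold $B_i$ has Chern roots $s,s,-B_i$. The zero set is a curve of class $-s^2B_i^2$ in $\Theta$, with canonical class $K+2s$ by adjunction. In (b) the conormal bundle on $B_i\cap B_j$ has Chern roots $-B_i,-B_j$. The zero set is a curve of class $B_i^2B_j^2$ with canonical class $K$.

(c). Apply Lemma \ref{lem:bott}(1) to the projection of $\cV|_{D_Q}$ that forgets the factor $Q$. The base has the three critical points of Example \ref{ex:plane}. Each gives a section of $N^*$ on $Q$, with $N$ as in Lemma \ref{lem:exceptional}. At the point of rank two, the residual is general in $H_J^\perp\otimes\CC^2$ and $M(Z)$ vanishes nowhere on $Q$. So the section is transverse to zero by Bertini's theorem.

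At a point $w\otimes v$ of rank one, the section is $t\mapsto\ip\rho{M_tw}$ for $t\in Q$. Here $w\in W$ and $\rho=Rv\in H_J^\perp$ are general. The hypersurface $\ip\rho{M_tw}=0$ in $Q\times\PP(H_J^\perp)\times\PP(W)$ can be singular only where $M_tw=0$ and $\rho\perp\operatorname{im}M_t$. By Lemma \ref{lem:M} that locus has dimension at most $1+(n-6)$. It therefore does not dominate $\PP(H_J^\perp)\times\PP(W)=\PP^{n-5}\times\PP^1$, and generic smoothness gives transversality.

With $\nu=c_1(N)$, each of the three curves has weight $\nu^2+c_1(Q)\nu$. This equals $-2$ by \eqref{eq:Q} below.

(d). Apply Lemma \ref{lem:bott}(1) to the projection of $\cV|_{D_T}$ that forgets $T$. Each of the $m_\Gamma$ points of Lemma \ref{lem:gamma} gives a section of $N^*$ on $T\cong\PP^1$. This bundle has degree one by \eqref{eq:Q}. By Lemmas \ref{lem:M} and \ref{lem:gamma}, $M(Z)$ is not identically zero on $T$. So the section is nonzero when the component of $U$ in $H_J^\perp\otimes\CC^2$ is general, and it has one simple zero.

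(e). Apply Lemma \ref{lem:rankone}. A general fiber of $\PP(W)\to\PP(H)$ is empty or has dimension $8-n$, so the zero set is empty or has dimension $7-n$. Let $\zeta$ be the hyperplane class of $\PP(W)$. The zero set has class $\zeta^{n-2}(s-\zeta)$. This pushes forward to $s^3p-2sp^2$ for $n=7$ and to $s^2p-p^2$ for $n=6$. The canonical class of $\PP(W)$ is $K+s-2\zeta$, and $\zeta$ vanishes on the fiber. So for $n=6$ the curve has canonical class $K+2s$.

(f). The variety $\cY_i$ is the orthogonal product of $e_i\otimes\CC^2$ and the rank one tensors in $e_i^\perp\otimes\CC^2$, so it has two critical points. Apply Lemma \ref{lem:bott} to the part of $\cV|_{B_i}$ over a suitable dense open subset of $\cY_i$. Take $i=1$ and write $Z=x^1\otimes v'+x^2\otimes v$. The tangent space to $\cY_1$ is $W\otimes\CC^2+H\otimes v$. Modulo this space, the normal derivative of $Z$ is $\xi^1\otimes v'$. By Lemma \ref{lem:B} it is nonzero when $Z$ has rank two. So we obtain the transverse zeros of a section of $\cO(-B_i)$ on a general fiber of $B_i\to\PP(H/e_i)$. That fiber is empty or has dimension $7-n$, and its class is $s^3B_i$ when $n=6$.

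Two of the listed sets either have different values of $Z$ or lie over disjoint divisors $D_T$. All of them lie in a fixed proper closed subset of $\cV$, so they contain no regular critical point.
\end{proof}

\begin{proposition}\label{prop:complete}
Every critical point outside the zero section is regular or lies in one of the sets of Proposition \ref{prop:list}.
\end{proposition}

\begin{proof}
Points with $|I|\geq2$ are covered by (b), (c) and (d). For $|I|\leq1$ we show that the rest of $\Lambda$ is negligible, that is, of dimension at most $2n-3$. We count conditions with the flag fixed and the lines varying, subject to \eqref{eq:general}. A locus of codimension $c$ in this larger space has codimension at least $c$ for general $\mathbf L$.

Choose coordinates with $\ell=\{X_1=X_2=0\}$ and $o=(0:0:0:1)$. A finite point $P_j$ has the equation $X_3=a_j\cdot(X_1,X_2)$, with $a_j\in\CC^2$. If $o\notin L_j$, then $L_j$ is cut out in $P_j$ by $X_4=b_j\cdot(X_1,X_2)$. The pairs $(a_j,b_j)$ are free coordinates on the lines. We write $a_j=(w_j,y_j)$ and let $\beta_j$ be the first entry of $b_j$.

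A first order change of the camera $(\mathrm{Id}_3\,|\,0)$ changes the flag and the coordinates on $\Aff$. Its effect is
\begin{equation}\label{eq:variation}
\delta a_j=\varphi(a_j)+\lambda(a_j)\,b_j .
\end{equation}
Here $\varphi$ runs over the eight-dimensional space of projective vector fields and comes from the first three columns. The affine function $\lambda$ is arbitrary and comes from the last column.

It may happen that $o\in L_l$ for one index $l$, which is one condition. Then $o$ can move only inside $P_l$, so $\lambda$ is restricted to the two-dimensional space of functions whose homogenization vanishes at $P_l$. Formula \eqref{eq:variation} still holds for $j\neq l$. The remaining tangent direction rotates $P_l$ about $L_l$.

\smallskip
\emph{Case 1: $I=\emptyset$ and $Z$ has rank two.} We may take $z_j=a_j$. A nonzero vector in $\ker d\pi$ is determined by a pair $(\varphi,\lambda)\neq0$ with $\delta a_j=0$ for all $j$. The equation $\varphi(a)+\lambda(a)b=0$ imposes two conditions on $(a,b)$, with one exception. If $\varphi$ and $\lambda$ vanish on a common line, it also holds for all $a$ on that line. Such pairs depend on six parameters, and at most four of the $a_j$ lie on the line.

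Since $\dim\cV=9$, the set of pairs of a point and a nonzero kernel vector has dimension at most
$$
\max\{9+11-2n,\ 9+6-(2n-4)\}\leq8
$$
where $o$ lies on no $L_l$. Where $o\in L_l$, the other $n-1$ lines bound it by
$$
\max\{8+10-(2n-2),\ 8+6-(2n-6)\}\leq8 .
$$
So the locus where $\ker d\pi$ has dimension $c\geq1$ has dimension at most $8-c$. The fibers of $\Lambda$ over it have dimension $2n-11+c$, so this part of $\Lambda$ is negligible. The critical points in Case 1 are therefore regular.

\smallskip
\emph{A count for the other cases.} Let $n'=n-|I|$. Let $\rho\neq0$ be a vector indexed by the finite points, with support $S$. We will meet the equations
\begin{align}
&\textstyle\sum\rho_j=\sum\rho_jw_j=\sum\rho_jw_j^2=0,\label{eq:first}\\
&\textstyle\sum\rho_j\lambda(a_j)\beta_j=(\text{a term free of the }\beta_j)\quad\text{for all }\lambda.\label{eq:second}
\end{align}
By \eqref{eq:first} we have $|S|\geq2$. So \eqref{eq:second} imposes at least two conditions on the $\beta_j$, and three if the $a_j$ with $j\in S$ are not collinear. If $o\in L_l$, the restriction on $\lambda$ loses at most one of these, and we count the condition $o\in L_l$ in its place.

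Call $\rho$ \emph{special} if $w$ takes at most two values on $S$, or if the $a_j$ with $j\in S$ are collinear. Suppose that $w$ takes $m\leq2$ values on $S$. The support, the coincidences among the $w_j$, and the equations \eqref{eq:first} and \eqref{eq:second} then impose at least
$$
(n'-|S|)+(|S|-m)+m+2=n'+2
$$
conditions. If $w$ takes at least three values and the points are collinear, we get at least $(n'-|S|)+(|S|-2)+3+2$ conditions. So a special $\rho$ costs at least $n'+2$ conditions. For any other $\rho$, \eqref{eq:first} imposes three conditions on $(\rho,w)$ and \eqref{eq:second} imposes three on $\beta$, while $y$ remains free.

\smallskip
\emph{Case 2: $I=\emptyset$ and $Z$ has rank one.} These points form a locus of dimension $8$. Choose the coordinates so that $z_j=w_jv$, and put $\rho=Rv$. A complementary component of $R$ lies in $W^\perp$, which has dimension $n-3$. If $\rho=0$, then $Z$ is an Eckart--Young point and we are in (e).

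Let $\rho\neq0$. The first components of the fields $\varphi$ span $1,w,w^2,y,wy$. By \eqref{eq:variation}, $\rho$ satisfies \eqref{eq:first}, \eqref{eq:second} and
$$
\textstyle\sum\rho_jy_j=\sum\rho_jw_jy_j=0 .
$$
If $\rho$ is not special, the last two equations are independent conditions on $y$. Since $n'+2\geq8$, there are at least eight conditions in all cases. The dimension is at most $8+(n-3)+n-8=2n-3$.

\smallskip
\emph{Case 3: $I=\{1\}$.} These points also form a locus of dimension $8$. Use homogeneous coordinates $(1:w:y)$ on $\Aff$, chosen so that $P_1=(0:0:1)$. At nearby points $P_1=(\varepsilon:\mu:1)$, and $W$ is spanned by the functions $w-\mu y$ and $\varepsilon y$. So $\pi$ is given by
$$
z_1=v',\qquad z_j=(w_j-\mu y_j)\,v+\varepsilon y_j\,v'\quad(j\neq1).
$$
If $v=0$ we are in (a), so let $v\neq0$. Varying $v'$ and $v$ gives $R_1=0$ and $\sum w_jR_j=0$. Put $\rho=Rv$. A complementary component of $R$ again lies in a space of dimension $n-3$. If $\rho=0$, we are in (e) or (f), according as $Z$ has rank one or two.

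Let $\rho\neq0$. The field $\varphi=w\cdot(w,y)$ fixes $P_1$, so \eqref{eq:first} holds. The variation of $(\varepsilon,\mu)$ does not involve the $\beta_j$, so \eqref{eq:second} holds. The field $\varphi=y\cdot(w,y)$ has $\delta\varepsilon=-1$ and $\delta\mu=0$. With $\rho'=Rv'$, it gives
$$
\textstyle\sum(\rho_jw_j-\rho'_j)\,y_j=0 .
$$
Suppose that $\rho$ is not special. This equation is a seventh condition, on $y$, unless $\rho'_j=\rho_jw_j$ for all $j$. That alternative is impossible if $v'$ is proportional to $v$. Otherwise it determines the complementary component $\rho'$, which costs $n-3$ conditions. Since $n'+2\geq7$, there are at least seven conditions in all cases. The dimension is at most $8+(n-3)+(n-1)-7=2n-3$.
\end{proof}

\section{The Euclidean distance degree}\label{sec:numbers}

It remains to evaluate the integrals in Theorem \ref{thm:formula} and Proposition \ref{prop:list}. In each of the three blow-ups leading from $\Theta_0$ to $\Theta$, the normal bundle of the center is a sum of copies of one line bundle. One lemma therefore covers all of them.

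\begin{definition}
Let $\Sigma$ be a smooth center with normal bundle $N^{\oplus r}$, and put $\nu=c_1(N)$. Let $\iota$ be the inclusion of the exceptional divisor $D=\Sigma\times\PP^{r-1}$, and let $\eta$ be the hyperplane class of $\PP^{r-1}$, so that $D|_D=\nu-\eta$. A class $\tilde\alpha$ on the blow-up is a \emph{transform} of a class $\alpha$, with \emph{symbol} $a(t)=\sum a_jt^j\in H^*(\Sigma,\mathbb Q)[t]$, if
$$
\alpha|_\Sigma=a(\nu)\qquad\text{and}\qquad\tilde\alpha=\alpha-\iota_*\frac{a(\nu)-a(\eta)}{\nu-\eta}.
$$
\end{definition}

\begin{lemma}\label{lem:blowup}
Sums and products of transforms are transforms, whose symbols are the sums and products of the symbols. We have
\begin{equation}\label{eq:change}
\int\tilde\alpha-\int\alpha=-\sum_{j\geq0}\int_\Sigma a_{r+j}\,\nu^j .
\end{equation}
The total Chern class of the tangent bundle has symbol $c(T_\Sigma)(1+t)^r(1+\nu-t)$. Hence, with $\psi(t)=(1+t)^ra(t)$, the integral of $\alpha$ against this Chern class changes by
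\begin{equation}\label{eq:changec}
\int_\Sigma c(T_\Sigma)\Big(\psi_{r-1}-\sum_{j\geq0}\psi_{r+j}\,\nu^j\Big).
\end{equation}
\end{lemma}

\begin{proof}
A transform restricts to $a(\eta)$ on $D$. The claim on products then follows from the projection formula. The coefficient of $\eta^{r-1}$ in $(\nu^m-\eta^m)/(\nu-\eta)$ is $\nu^{m-r}$ for $m\geq r$ and zero otherwise, which gives \eqref{eq:change}. The symbol of the tangent bundle is the blow-up formula \cite[Theorem~15.4]{Ful98}. Substituting it in \eqref{eq:change} gives \eqref{eq:changec}.
\end{proof}

For the centers $T$ and $Q$, Lemma \ref{lem:exceptional}(2) shows that $\mathrm{ch}(\cG')$ is a transform of $\mathrm{ch}(\cG)$, with symbol a constant plus $(r-2)e^t$. At each stage we define $s$ and $p$ by $1/c(\cG^*)=1+s+p+\cdots$. On $\Theta$ these are the Chern classes of $W^*$. Their symbols are
\begin{equation}\label{eq:symbols}
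(s,p)\colon\quad(2t,\,3t^2)\ \text{ along }T,\qquad(t,\,t^2)\ \text{ along }Q .
\end{equation}
The divisor $B_i$ has symbol $t$ if $i$ is in the index set of the center, and is disjoint from the center otherwise. The canonical class has symbol $K_\Sigma-\nu-(r-1)t$.

\begin{example}\label{ex:44}
By \eqref{eq:F},
\begin{align*}
(1+t)^4F(2t,3t^2)&=1-4t+22t^2-52t^3-72t^4+992t^5+\cdots,\\
(1+t)^3F(t,t^2)&=1-t+3t^2+t^3-21t^4+43t^5+\cdots.
\end{align*}
On the factor $\PP^3$ of $D_T\subset\Theta_2$ we have $s=2\eta$ and $p=3\eta^2$, so $\int c(T_{\PP^3})F=-52$. By \eqref{eq:changec}, each of the four blown-up points adds $3-1$. Hence $m_\Gamma=52-8=44$.
\end{example}

We now collect the numerical data. Put $k=n-3$. On $\Theta_0$, let $h$ be the hyperplane class of $o$ and $\sigma$ the Pl\"ucker class of $\ell$. Then
$$
h^4=\sigma^5=0,\qquad\sigma^4h=\sigma^3h^2=2,\qquad\sigma^2h^3=1,
$$
$$
c(T_{\Theta_0})=1+(3\sigma+2h)+(3\sigma^2+8\sigma h)+(12\sigma^2h+2\sigma h^2)+(18\sigma^2h^2-12\sigma h^3)+12\sigma^2h^3 .
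$$
On $\Theta_1$ we have $B_i=\sigma-E_i$, so \eqref{eq:gale} gives
$$
\frac1{c(\cG_1^*)}=\frac{(1+h-\sigma)^4}{(1+2h-\sigma)\prod_i(1-\sigma+E_i)} .
$$
Setting $E_i=0$ gives the classes on $\Theta_0$,
$$
s_0=k\sigma+2h,\qquad p_0=\tbinom{k+1}2\sigma^2+2(k+1)\sigma h+2h^2 .
$$

The center $\Sigma=\{o\in L_i\}$ has $r=2$ and $\nu=h$. On it
$$
h^2=0,\qquad\sigma^3=2,\qquad\sigma^2h=1,\qquad c(T_\Sigma)=1+3\sigma+(3\sigma^2+2\sigma h)+6\sigma^2h .
$$
The divisor $E_i$ is a transform of $0$ with symbol $e=h-t$. So $s$, $p$ and $B_i$ have the symbols $s_0-e$, $\;p_0-(s_0+\sigma)e+e^2$ and $\sigma-e$.

On $T$ we have $\sigma=0$ and $E_i=1$ for $i$ in the index set. On $Q$, let $f$ be the class of the common transversals, $g$ the class of the other ruling, and $\epsilon_1,\dots,\epsilon_{2k}$ the exceptional classes. For $i$ in the index set, $B_i$ restricts to $2f-g$ in $\Theta_1$. The $2k$ curves $T$ on $Q$ have the classes $f-\epsilon_a$. So in $\Theta_2$ we have $\nu=2f-g-\sum(f-\epsilon_a)$. Therefore
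\begin{equation}\label{eq:Q}
\text{on }T\colon\ \nu=-1,\ c_1=2;\qquad
\text{on }Q\colon\ \nu^2=2k-4,\ c_1\nu=2-2k,\ c_2=2k+4 .
\end{equation}

Expanding \eqref{eq:changec} with these data gives the following table. For each monomial it lists the integral against the total Chern class on $\Theta_0$, and the change caused by one center of each kind. The integral over $\Theta$ is the sum of the four entries with multiplicities $1$, $n$, $2\binom n4$ and $\binom n3$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
 & \Theta_0 & \{o\in L_i\} & T & Q\\ \hline
1 & 12 & 6 & 6 & 4k+8\\
s & 24k+36 & 8k-6 & 10 & 2k-2\\
s^2 & 28k^2+104k+48 & 6k^2-16k-18 & 0 & -10\\
s^3 & 16k^3+132k^2+168k+24 & 2k^3-18k^2-60k-12 & 0 & 2-2k\\
sp & 8k^3+74k^2+150k+68 & k^3-8k^2-43k-26 & 0 & 2-2k\\
s^4 & 4k^4+80k^3+192k^2+96k & -8k^3-60k^2-48k & 32 & 10-4k\\
s^2p & 2k^4+42k^3+136k^2+128k+24 & -4k^3-37k^2-49k-12 & 24 & 10-4k\\
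p^2 & k^4+22k^3+89k^2+124k+56 & -2k^3-22k^2-42k-22 & 18 & 10-4k\\
s^5 & 20k^4+80k^3+80k^2 & -20k^3-40k^2 & 32 & 4-2k\\
s^3p & 10k^4+50k^3+76k^2+28k & -11k^3-29k^2-14k & 24 & 4-2k\\
sp^2 & 5k^4+30k^3+61k^2+44k+8 & -6k^3-20k^2-18k-4 & 18 & 4-2k
\end{array}
$$
The integrals that involve the $B_i$ follow from \eqref{eq:change}. In the next table, an ``own'' line is one whose index occurs in the integrand. The last two columns refer to centers whose index set contains all such indices. The other centers $T$ and $Q$ contribute zero.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c}
 & \Theta_0 & \text{own line} & \text{other line} & T & Q\\ \hline
(K+2s)s^2B_i^2 & 20k^2+8k-16 & -4k^3-14k^2+14 & 2-8k & 8 & -2\\
KB_i^2B_j^2 & -4 & 10 & 0 & -2 & 4k-10\\
s^3B_i^2\ \ (k=3) & 188 & -220 & -22 & 8 & -2
\end{array}
$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:transversal}, \ref{prop:list} and \ref{prop:complete}, Theorem \ref{thm:formula} applies to $\Theta$. By Lemma \ref{lem:birational}, $\EDD(\XL)$ equals $-\int c(T_\Theta)F$ minus the weights of the sets (a)--(f). The first table and \eqref{eq:F} give
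\begin{align*}
\int c(T_\Theta)F={}&-611k^4+1302k^3+5957k^2+2292k-988\\
&+n\,(230k^3-1542k^2-1966k+556)+1032\cdot2\binom n4+(222-124k)\binom n3 .
\end{align*}
A given index belongs to $2\binom{n-1}3$ curves $T$ and $\binom{n-1}2$ surfaces $Q$. A given pair belongs to $2\binom{n-2}2$ curves and $n-2$ surfaces. So the second table gives
$$
-\int(K+2s)s^2B_i^2=\frac{k(k-1)(4k-11)}3,\qquad\int KB_i^2B_j^2=2(k-1)(k-3).
$$
With Example \ref{ex:44}, the sets (a)--(d) have total weight
$$
n\,\frac{k(k-1)(4k-11)}3+2(k-1)(k-3)\binom n2-6\binom n3+88\binom n4 .
$$
Subtracting this from $-\int c(T_\Theta)F$ leaves
$$
\frac{929}3k^4-900k^3-\frac{953}3k^2+2238k-914=P(n).
$$
For $n\geq8$ the sets (e) and (f) are empty, so $\EDD(\XL)=P(n)$.

For $n=7$ the first table gives $\int s^3p=60$ and $\int sp^2=20$. So (e) has weight $2(60-40)=40$, and (f) is empty.

For $n=6$ it gives $\int s^3p=-\int Ks^2p=8$ and $\int sp^2=-\int Kp^2=4$. So (e) has weight $2(-4+8)=8$. The second table gives
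$$
\int s^3B_i^2=188-220-5\cdot22+20\cdot8-10\cdot2=-2,
$$
so each of the six sets (f) has weight $4$. The total correction is $8+24=32$.
\end{proof}

\begin{example}
The first values are listed below. The last row divides them by the cubic $\frac{80}3n^3-368n^2+\frac{5068}3n-2580$ conjectured for point resectioning in \cite{CDL23}.
$$
\begin{array}{c|ccccc}
n & 6 & 7 & 8 & 9 & 10\\ \hline
\EDD(\XL) & 3692 & 24590 & 83376 & 208006 & 433996\\
\text{ratio} & 54.29 & 68.31 & 80.48 & 92.20 & 103.83
\end{array}
$$
For their monodromy counts, Connelly and Shehu report the rounded ratios $54$, $68$, $80$, $92$ and $104$ \cite[Section~4]{CS26}, in agreement with this row. This is the only comparison with their numerical data that we make, and the proof does not use it. The quartic through the five values above takes the value $804422$ at $n=11$, whereas the true degree is $P(11)=804254$.
\end{example}

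\begin{thebibliography}{DHOST16}

\bibitem[AH18]{AH18}
P.~Aluffi and C.~Harris, \emph{The Euclidean distance degree of smooth complex projective varieties}, Algebra Number Theory \textbf{12} (2018); arXiv:1708.00024.

\bibitem[CHKS06]{CHKS06}
F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. \textbf{128} (2006), 671--697.

\bibitem[CDL23]{CDL23}
E.~Connelly, T.~Duff and J.~Loucks-Tavitas, \emph{Algebra and geometry of camera resectioning}, arXiv:2309.04028.

\bibitem[CS26]{CS26}
E.~Connelly and E.~Shehu, \emph{Algebra and geometry of resectioning problems for lines}, arXiv:2612.24534.

\bibitem[DHOST16]{DHOST16}
J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~R.~Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. \textbf{16} (2016), 99--149.

\bibitem[DR24]{DR24}
T.~Duff and F.~Rydell, \emph{Metric multiview geometry---a catalogue in low dimensions}, arXiv:2402.00648.

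\bibitem[FR25]{FR25}
B.~Finkel and J.~I.~Rodriguez, \emph{The Euclidean distance degree of one-parameter anchored multiview varieties}, arXiv:2512.18521.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[GP73]{GP73}
G.~H.~Golub and V.~Pereyra, \emph{The differentiation of pseudo-inverses and nonlinear least squares problems whose variables separate}, SIAM J. Numer. Anal. \textbf{10} (1973), 413--432.

\bibitem[HL18]{HL18}
C.~Harris and D.~Lowengrub, \emph{The Chern--Mather class of the multiview variety}, Comm. Algebra \textbf{46} (2018).

\bibitem[HS26]{HS26}
P.~Hrub\'y and E.~Shehu, \emph{Triangulation of points constrained to a plane}, arXiv:2604.27246.

\bibitem[Kap93]{Kap93}
M.~M.~Kapranov, \emph{Chow quotients of Grassmannians I}, in: I.~M.~Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Part 2, Amer. Math. Soc., 1993, 29--110.

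\bibitem[Kle74]{Kle74}
S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[MRW20]{MRW20}
L.~G.~Maxim, J.~I.~Rodriguez and B.~Wang, \emph{Euclidean distance degree of the multiview variety}, SIAM J. Appl. Algebra Geom. \textbf{4} (2020); arXiv:1812.05648.

\end{thebibliography}

\end{document}
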